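\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Proof of a liquid to glass transition by random pinning
in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically a three-dimensional lattice liquid, with
nearest-neighbor interactions and no quenched couplings, in which a
fraction $c$ of the particles of an equilibrium configuration is pinned.
We prove that in the thermodynamic limit the overlap jumps at a
concentration $c_K(T)$. The overlap distribution remains bimodal at
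arbitrarily large sizes $N$, the transition is rounded over a width
$N^{-1/2}$, the configurational entropy vanishes linearly, and the
point-to-set length diverges as $(c_K-c)^{-1}$. We also prove that no
finite-range lattice model has such a jump in one or two dimensions.
\end{abstract}

\maketitle

A supercooled liquid relaxes more and more slowly as it is cooled, until
it leaves equilibrium and becomes a glass. Whether a phase transition
lies behind this slowing down is an old and unsettled
question~\cite{rmp}. Kauzmann noticed that the measured excess entropy
extrapolates to zero at a positive temperature~\cite{kauzmann}.

In mean-field models this entropy crisis does occur, in the form of a
random first order transition (RFOT)~\cite{ktw}. The overlap between two
equilibrium configurations jumps, although the structure of each one
changes continuously. In finite dimensions, fluctuations destroy this
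scenario in several models whose mean-field versions display
it~\cite{fragility}, and it is not known in which systems it
survives~\cite{review}.

Random pinning offers a more accessible form of the question. Using
mean-field theory and a real-space renormalization group, Cammarota and
Biroli predicted that freezing a fraction $c$ of the particles induces an
RFOT in three dimensions, but not in two~\cite{cb}. Kob and Berthier
found a bimodal overlap distribution for 64 and 128 harmonic spheres, and
stressed that such sizes leave the thermodynamic limit open~\cite{kb}.
Later simulations found a vanishing configurational entropy~\cite{ozawa},
whose interpretation has been disputed~\cite{ckd}. Finite-size scaling
supports a related transition, induced by a coupling to a reference
configuration~\cite{jg,gbt}. For pinning itself the evidence comes from
small systems~\cite{review}, and we know of no proof for any short-range
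model in finite dimension.

Here we give such a proof. We construct a three-dimensional model in
which the transition suggested by Ref.~\cite{kb} persists in the
thermodynamic limit, and we determine how it is approached. Complete
proofs are given in the Supplementary Material (SM).

We consider a periodic cubic lattice of $N=L^3$ cells with two species of
particles. Each cell $x$ holds $n$ spins, $\sigma_x\in\{0,1\}^n$. Each
nearest-neighbor bond $e=(x,y)$ holds $\alpha n$ ``linkers'', where
$\alpha$ is a positive integer. Linker $i$ has a mask
$a_i\in\{0,1\}^{2n}$, which selects some of the spins
$\sigma_e=(\sigma_x,\sigma_y)$, and a sign $b_i=\pm1$. The energy is
\begin{equation}
{\cal H}=-\sum_e\sum_{i\in e}b_i\,(-1)^{a_i\cdot\sigma_e}.
\label{ham}
\end{equation}
Spins, masks and signs are all thermal variables, so the model is
translation invariant. At temperature $T=1/\beta$ its partition function
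is $2^{nN}(2^{2n+1}\cosh\beta)^{3\alpha nN}$, and the bulk is a
disordered liquid at every $T>0$. The use of large cells coupled by
parities is inspired by the one-dimensional disordered models of
Refs.~\cite{fpr,ms}.

We draw an equilibrium reference configuration and pin each particle, of
either species, independently with probability $c$. The overlap of two
independent equilibrium configurations $\sigma,\sigma'$ of the pinned
system is
\begin{equation}
q=\frac{1}{(1-c)nN}\sum_{{\rm unpinned}\ k}(-1)^{\sigma_k+\sigma'_k},
\end{equation}
where $k$ runs over single spins. Brackets denote thermal and disorder
averages, $P(q)$ is the averaged distribution of $q$, and
$\chi=(1-c)nN[\langle q^2\rangle-\langle q\rangle^2]$ is the static
susceptibility.

The main difficulty is that pinned particles act as a random field on the
local overlap~\cite{cb}. One must therefore control the Imry-Ma
competition between this field and the surface tension~\cite{im} on all
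length scales. The proofs of order in the random field Ising
model~\cite{bk,dz} and their extension~\cite{chen} use a statistical
symmetry between the competing phases, and no such symmetry relates a
liquid to a glass. Our idea is to use instead the equilibrium origin of
the pinned particles. It turns free energy differences into logarithms of
conditional probabilities, and no prediction of an unknown variable
performs better than its true conditional law. This bounds the weight of
any pattern of liquid and glassy regions by that of an Ising model whose
random field sums to zero at {\it every} $c$. Mixtures of the two phases
can then be excluded without knowing where the transition lies.

A rough location follows from counting. An unpinned spin brings an
entropy $\ln2$, and a pinned linker removes at most
$\kappa=\beta\tanh\beta-\ln\cosh\beta$. The two effects balance at
\begin{equation}
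c_*(T)=\frac{\ln2}{\ln2+3\alpha\kappa}.
\label{cstar}
\end{equation}
Let $c_1=c_*/2$, $c_2=(1+c_*)/2$ and $\eps=n^{-1/8}$. We fix $\alpha$ and
any compact interval of positive temperatures. Theorems~1--3 hold on this
interval for all $n\ge n_0$, where $n_0$ and the constants $C$ depend
only on $\alpha$ and on the interval. We emphasize that $n$ stays
{\it fixed} as $L\to\infty$, so no mean-field or Kac limit is taken.

We begin with the average overlap.

\begin{theorem}
There is a concentration $c_K(T)$, with $|c_K-c_*|\le C/\sqrt n$, such
that
\begin{align}
\limsup_{L\to\infty}\langle q\rangle&\le C\eps &&(0<c<c_K),\nonumber\\
\liminf_{L\to\infty}\langle q\rangle&\ge 1-C\eps &&(c_K<c<1).
\end{align}
For all but countably many $c$, $P(q)$ converges to a single delta peak.
\end{theorem}

The $(c,T)$ phase diagram thus contains a line across which the overlap
jumps from almost zero to almost one. Pinning does not change the
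averaged correlations of a single configuration~\cite{skb}, so there is
no crystallization and no latent heat. The line can be moved to
arbitrarily small $c$ by increasing $\alpha$. At fixed $n$ the jump
disappears at high enough temperature (see SM).

We now turn to the fluctuations of the overlap in finite systems.

\begin{theorem}
Let $L\ge4$ be a power of two. For all $c\in[c_1,c_2]$,
\begin{equation}
\big\langle\min(|q|,|1-q|)\big\rangle\le C\eps .
\label{gap}
\end{equation}
At the concentration where $\langle q\rangle=1/2$, $P(q)$ has weight at
least $1/2-C\sqrt\eps$ within $\sqrt\eps$ of each of the values $0$ and
$1$, and $\chi\ge(1/4-C\eps)(1-c)nN$. The interval in which
$\langle q\rangle$ grows from $1/4$ to $3/4$ shrinks to $c_K$, and its
width $\Delta c$ obeys
\begin{equation}
C^{-1}\le\sqrt{nN}\,\Delta c\le C .
\label{width}
\end{equation}
\end{theorem}

A double peak of the kind seen in Ref.~\cite{kb} therefore survives at
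arbitrarily large sizes, and the maximum of $\chi$ grows like the volume.
The rounding is much broader than the width $1/N$ of an ordinary
first-order transition. It has the size of the sample-to-sample
fluctuations of the pinning field.

Next we examine the two remaining static signatures of an RFOT. Following
the Franz-Parisi construction~\cite{fp}, we define the configurational
entropy as the free energy cost of staying close to the reference
configuration, $\Sigma=-\langle\ln p\rangle/nN$. Here $p$ is the thermal
probability that the spins differ from the reference in at most
$\sqrt\eps N$ cells. We also let $q_{\rm cav}(\ell)$ be the average
overlap in a cube of side $\ell$ when, in addition to the random pins,
everything outside the cube is frozen~\cite{bb}.

\begin{theorem}
For $c_K\le c\le c_2$, $\Sigma\to0$ as $L\to\infty$. For
$c_1\le c\le c_K$, all limit points of $\Sigma$ obey
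\begin{equation}
C^{-1}(c_K-c)\le\Sigma\le C(c_K-c),
\label{sigma}
\end{equation}
and for every $\ell\ge1$, with $z=\ell\,(c_K-c)$,
\begin{equation}
1-C\eps-Cz\le q_{\rm cav}(\ell)\le C\eps+C/z .
\label{pts}
\end{equation}
\end{theorem}

The entropy crisis thus occurs exactly where the overlap jumps. The
point-to-set length, at which $q_{\rm cav}$ first drops below $1/2$, is
bounded above and below by multiples of $1/(c_K-c)$, and hence of
$1/\Sigma$. This is the exponent predicted in Ref.~\cite{cb}.

Finally, three is the lowest dimension in which a jump can occur. In a
general lattice model we define the overlap as the probability that an
unpinned particle is in the same state in two independent configurations.

\begin{theorem}
Consider a translation-invariant Gibbs state of a finite-range model on
$\mathbb Z^d$, $d\le2$, with finitely many particles per cell and
finitely many states per particle. At every $c\in(0,1)$, freezing the
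outside of a cube has no effect on the overlap of a given particle as the
cube increases to $\mathbb Z^d$. This overlap is continuous on $(0,1)$.
\end{theorem}

This is the counterpart for pinning of the Aizenman-Wehr rounding
theorem~\cite{aw}. It allows the frozen states to be correlated, as they
are in an interacting liquid.

These results have definite limits. Theorems~1--3 concern the model
(\ref{ham}) with large cells, and we have not estimated $n_0$. They do
not decide whether harmonic spheres have a transition. We have also not
treated the dynamics or the end of the transition line.

What they establish is that the static RFOT scenario for pinned liquids
can withstand three-dimensional fluctuations. Since our bulk liquid has
no singularity, they also show that a line of pinning transitions does
not imply a Kauzmann temperature at $c=0$, as was argued for coupled
replicas in Ref.~\cite{jg}. The scaling laws (\ref{width})--(\ref{pts})
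involve only equilibrium quantities and can serve as benchmarks for
simulations of molecular glass-formers.

\clearpage
\onecolumngrid
\begin{center}
{\bf Supplementary Material}
\end{center}

\section{Model and details of the method}
\label{sec:model}

Unless stated otherwise, $d=3$, $L\ge4$ and $c\in[c_1,c_2]$. We write
$\E$ for the full average and $H$ for the Shannon entropy, whose standard
properties we use freely~\cite{ct}. The set of cells is $\Lambda$ and the
set of bonds is $\cE$. For $A\subset\Lambda$, $\cE(A)$ is the set of
bonds with both ends in $A$, and $\partial A$ the set with exactly one. A
cell {\it owns} the three bonds leaving it in the positive directions,
and their linkers. For a function $f$ of cells or bonds, $f(A)$ is its
sum over $A$. Constants $C$ may change from line to line.

In equilibrium the spins, the masks and the variables
$\xi_i=b_i(-1)^{a_i\cdot\sigma_e}$ are independent. The first two are
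uniform, and $\xi_i$ has law $e^{\beta\xi}/(2\cosh\beta)$. Let $Y$ be the
set of pinned particles together with their states. The Boltzmann measure
of the pinned system is the conditional law given $Y$. We may therefore
take $\sigma$ to be the reference configuration and $\sigma'$ an
independent sample from this law. Set
\[
\delta=\sigma+\sigma'\ ({\rm mod}\ 2),\qquad
\Omega=\{x:\delta_x\ne0\},\qquad \rho=|\Omega|/N .
\]
Unpinned linkers sum to a constant. Hence $\delta$ vanishes on the pinned
spins and has probability $Z^{-1}\prod_eW_e(\delta)$, where
\[
W_e(\delta)=\prod_{{\rm pinned}\ i\in e}
\exp\big\{\beta\xi_i[(-1)^{a_i\cdot\delta_e}-1]\big\}.
\]
All sums over $\delta$ respect the pinned spins. By ``disorder'' we mean
the pin indicators, the $a_i$ and the $\xi_i$. Define
\[
u_x=\ln2\times\#\{\hbox{unpinned spins in }x\},\qquad
\iota_e=\sum_{{\rm pinned}\ i\in e}(\beta\xi_i-\ln\cosh\beta),
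\]
so that $\E\iota_e=\alpha cn\kappa$. If $\delta_e\neq0$, the signs
$(-1)^{a_i\cdot\delta_e}$ are independent and symmetric. Averaging over
the masks of $e$, with the rest of the disorder fixed, then gives
\begin{equation}
\E_a\big[e^{\iota_e}W_e(\delta)\big]=1\qquad(\delta_e\ne0).
\label{mask}
\end{equation}

We use three elementary tools. Call a random variable $U$ {\it tame} if
$\E e^U\le1$, which implies $\E U\le0$.

\begin{lemma}\label{select}
Let $(U_A)$ be a finite family of tame variables. If the index $A$ is
chosen at random, with any dependence on these variables, then
$\E U_A\le H(A)$. Moreover, for any function $K$,
\begin{equation}
H(A)\le\E K(A)+\ln\sum_{A'}e^{-K(A')}.
\label{gibbs}
\end{equation}
\end{lemma}

\pf If $\pi$ is the law of $A$, Jensen's inequality gives
$\E[U_A+\ln\pi(A)]\le\ln\E\sum_{A'}\pi(A')e^{U_{A'}}\le0$.
Equation~(\ref{gibbs}) is the Gibbs variational principle. \epf

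We call cells and bonds {\it items}. The value of a cell is
$V_x=\sigma_x$, and the value $V_e$ of a bond is the list of the signs
$b_i$ of its pinned linkers. In Eqs.~(\ref{F}) and (\ref{Delta}) and in
Lemma~\ref{predict}, everything is conditioned on the positions of the
pins, the values of the pinned spins and all masks. For a set $J$ of
items let
\begin{equation}
F(J)=-\ln{\rm Prob}(\sigma|V_J)
=\ln\sum_{\delta=0\ {\rm on\ cells\ of}\ J}\ \prod_{e\in J}W_e(\delta).
\label{F}
\end{equation}
Thus $F(\emptyset)=u(\Lambda)$, $F(\cE)=\ln Z$ and
$F(\cE\cup\Lambda)=0$. If $j$ is a cell, or a bond outside $J$, Bayes'
rule gives
\begin{equation}
\Delta_j(J)\equiv F(J)-F(J\cup\{j\})
=\ln\frac{{\rm Prob}(V_j|\sigma)}{{\rm Prob}(V_j|V_J)}.
\label{Delta}
\end{equation}
For a bond $e$, replacing the denominator by the uniform law gives
$\iota_e$.

\begin{lemma}\label{predict}
Let $j_1,j_2,\dots$ be a finite sequence of items, and let the sets $J_t$
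satisfy $J_t\cup\{j_t\}\subset J_{t+1}$. Let $p_t$ be any law for
$V_{j_t}$ that depends only on $V_{J_t}$ (a ``prediction''). Then
$\sum_t\ln[p_t(V_{j_t})/{\rm Prob}(V_{j_t}|V_{J_t})]$ is tame.
\end{lemma}

\pf Given $V_{J_t}$, the earlier ratios are fixed and the $t$th has mean
at most one. \epf

We use two kinds of prediction. The conditional law given a subset
$J'_t\subset J_t$ produces the term
$\Delta_{j_t}(J_t)-\Delta_{j_t}(J_t')$. The uniform law for a bond $e$
produces $\Delta_e(J_t)-\iota_e$.

The {\it sensitivity} of a function of the disorder to a linker is its
largest change when the pin indicator, mask and $\xi_i$ of that linker
are modified. Its sensitivity to a spin is the largest change of its
{\it average over all linker variables} when the pin indicator of that
spin is modified.

\begin{lemma}\label{conc}
If $f$ has sensitivities $\tau_k$, then
$\ln\E e^{t(f-\E f)}\le\frac12t^2\sum_k\tau_k^2$ for all real $t$. All
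sensitivities of $F(J)$, $u_x$ and $\iota_e$ are at most $C$. In
particular ${\rm Var}\ln Z\le CnN$.
\end{lemma}

\pf Reveal first the pin indicators of the spins and then the linker
variables. The martingale increments are bounded by the $\tau_k$, and the
Azuma-Hoeffding inequality applies. One linker changes each term of
Eq.~(\ref{F}) by a factor at most $e^{4\beta}$. The average of $F(J)$ over
the linkers is a conditional entropy of $\sigma$, which changes by at
most $\ln2$ when one more spin is known. The claims for $u_x$ and
$\iota_e$ are immediate. \epf

Finally, $\E\ln Z=H(\sigma|Y)$. Let $Y^k$ denote $Y$ with particle $k$
unpinned. Differentiating with respect to the pinning probability of each
particle and using the chain rule gives
\begin{equation}
-\frac{d}{dc}\E\ln Z=\sum_{{\rm spins}\ k}H(\sigma_k|Y^k)
+\sum_{{\rm linkers}\ i}\big[H(b_i|a_i,Y^i)-\ln2+\kappa\big].
\label{deriv}
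\end{equation}
Each term lies in $[0,\ln2]$ and can only decrease when pins are added.
We will use the fact that a variable $\pm1$ of mean $m$ has entropy at
least $(1-m^2)\ln2$. With $s_k=(-1)^{\sigma_k}$ we also have
$\langle q\rangle=\E[\E(s_k|Y^k)^2]$, a nondecreasing polynomial in $c$.

\section{Location of the transition}

\begin{lemma}\label{crude}
We have $\E|q-(1-\rho)|\le Cn^{-1/4}$. Moreover $\langle q\rangle<1/4$
for $c\le c_*-C/\sqrt n$, and $\langle q\rangle>3/4$ for
$c\ge c_*+C/\sqrt n$.
\end{lemma}

\pf Let $S$ be the sum of $(-1)^{\delta_k}$ over the unpinned spins in
$\Omega$. For $t\ge0$ and a fixed set $A$, let
$\Xi_A=\sum_{\delta:\Omega=A}e^{t|S|}\prod_eW_e$. Jensen's inequality,
applied at fixed disorder and fixed $\Omega$, gives
$t\E|S|+\E\ln Z\le\E\ln\Xi_\Omega+H(\Omega)$. By Eq.~(\ref{mask}) and
$\cosh t\le e^{t^2/2}$, the variable
\[
\ln\Xi_A+\iota(\cE(A)\cup\partial A)-u(A)-nNt^2/2-\ln2
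\]
is tame. We apply Lemma~\ref{select} with $H(\Omega)\le N\ln2$. Replacing
every $u_x$ and $\iota_e$ by its mean costs at most $C\sqrt nN$, and at
least $3|\Omega|$ bonds touch $\Omega$. With
$\mu=(1-c)\ln2-3\alpha c\kappa=(1-c/c_*)\ln2$ we obtain
\[
t\E|S|+\E\ln Z\le nN\big[\mu\,\E\rho+t^2/2+C/\sqrt n\big].
\]
On the other hand $Z\ge1$, and $\E\Delta_e(J)\le\E\iota_e$ by
Lemma~\ref{predict}. Adding the bonds one at a time thus gives
$\E\ln Z\ge nN\max(\mu,0)$.

The choice $t=n^{-1/4}$ yields $\E|S|\le Cn^{3/4}N$. Now $(1-c)nNq-S$ is
the number of unpinned spins outside $\Omega$, which differs from
$(1-c)nN(1-\rho)$ by at most $C\sqrt nN$ in mean absolute value. This
proves the first claim. The choice $t=0$ yields
$1-\E\rho\le C/(\mu\sqrt n)$ for $\mu>0$ and
$\E\rho\le C/(|\mu|\sqrt n)$ for $\mu<0$, which proves the second. \epf

\section{Cost of interfaces}

In this section $L$ is a power of two. Order the cells so that every
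dyadic cube is an interval. Order the items by listing first all bonds,
in the order of their owners, and then all cells. Set
$g_j=\Delta_j(\{j':j'<j\})$. For $A\subset\Lambda$, let $g(A)$ be the sum
of $g_j$ over the cells of $A$ {\it and} the bonds they own. Our random
field is
\[
h(A)=u(A)-g(A).
\]
The sum of all $g_j$ telescopes to $u(\Lambda)$, so $h(\Lambda)=0$.

\subsection{Weight of a pattern}

Let $Z_A$ be the part of $Z$ coming from those $\delta$ for which every
bond of $\partial A$ has $\delta_x\neq0$ at its end in $A$ and
$\delta_y=0$ at its other end.

\begin{lemma}\label{peierls}
For each fixed $A$ there are tame variables $U_1,U_2,U_3$ such that
\[
\ln(Z_A/Z)\le h(A)-C^{-1}n|\partial A|+U_1+U_2+2U_3 .
\]
\end{lemma}

\pf Let $Z^{\rm l}$ be the sum of $\prod_{e\in\cE(A)}W_e$ over $\delta$
on $A$. Let $Z^{\rm g}$ be the sum of $\prod_{e\in\cE(A^c)}W_e$ over
those $\delta$ on $A^c$ that vanish next to $A$. Neither depends on the
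masks of $\partial A$. By Eq.~(\ref{mask}),
\[
U_1=\ln Z_A-\ln Z^{\rm l}-\ln Z^{\rm g}+\iota(\partial A)
\]
is tame. Also $\ln Z^{\rm g}\le F(\cE\cup A)$ and
$F(\emptyset)-F(\cE(A))=u(A)-\ln Z^{\rm l}$.

Split $\partial A$ into the bonds owned by $A$, called $\partial^+A$, and
the others, $\partial^-A$. On the torus each part has $|\partial A|/2$
bonds. Apply Lemma~\ref{predict} first to the bonds $e$ owned by $A$,
with $J=\{j:j<e\}$, and then to the cells $x\in A^c$, with
$J=A\cup\{j:j<x\}$. Predict a bond of $\cE(A)$ from the earlier bonds of
$\cE(A)$, a bond of $\partial^+A$ uniformly, and a cell $x$ from
$\{j:j<x\}$. The sums telescope, and the resulting tame variable is
\begin{align*}
U_2&=\sum_{e\ {\rm owned\ by}\ A}g_e-\big[u(A)-\ln Z^{\rm l}\big]
-\iota(\partial^+A)+F(\cE\cup A)-\sum_{x\in A^c}g_x\\
&=-h(A)+\ln Z^{\rm l}+F(\cE\cup A)-\ln Z-\iota(\partial^+A),
\end{align*}
where we used $\sum_{x\in\Lambda}g_x=\ln Z$. Hence
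$\ln(Z_A/Z)\le h(A)-\iota(\partial^-A)+U_1+U_2$. Finally,
\[
\E e^{-\iota_e/2}
=\Big[1-c+c\,\frac{\cosh(\beta/2)}{\sqrt{\cosh\beta}}\Big]^{\alpha n}
\le e^{-n/C},
\]
so $U_3=\frac12[C^{-1}n|\partial A|-\iota(\partial^-A)]$ is tame. \epf

\subsection{Fluctuations of the field}

Represent each bond of $\partial A$ by its dual closed unit square. The
connected components of the union of these squares are the {\it contours}
of $A$. Diameters are measured in the maximum norm, so a contour $\Gamma$
of diameter at least $R$ has $|\Gamma|\ge R$ squares.

\begin{lemma}\label{field}
Let $1\le R\le L/4$. Let $A$ be a random set whose law is translation
invariant and whose contours all have diameter at least $R$. It may
depend on the disorder in any way. With $\cS=\E|\partial A|+NR^{-3}$,
\[
H(A)\le C\cS,\qquad \E h(A)\le C\eps n\cS .
\]
\end{lemma}

\pf At most $C^k$ connected sets of $k$ squares contain a given square,
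and $\partial A$ determines $A$ up to complementation. For a large enough
constant $t$, the sum of $e^{-t|\partial A|}$ over all admissible $A$ is
therefore at most $2\exp(Ne^{-R})$. Equation~(\ref{gibbs}) gives the
first bound. We prove the second in four steps. The coarse graining in
(a) and (b) is adapted from Fisher, Fr\"ohlich and Spencer~\cite{ffs}.
Step (c) deals with the nonlocality of $h$.

\medskip
{\it (a) Coarse graining.} Write $\tilde f=f-\E f$. Since
${\rm Prob}(x\in A)$ does not depend on $x$ and $\E h(\Lambda)=0$, we
have $\E h(A)=\E\sum_{x\in A}\tilde h_x$. For $\ell=1,2,4,\dots,L$, let
$A^\ell$ be the union of the dyadic cubes of side $\ell$
(``$\ell$-cubes'') in which $A$ has a strict majority. Then $A^1=A$ and
$\tilde h(A^L)=0$, so
\begin{equation}
\tilde h(A)=\sum_{\ell<L}
\big[\tilde h(D_\ell^+)-\tilde h(D_\ell^-)\big],\qquad
D_\ell^+=A^\ell\setminus A^{2\ell},\quad
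D_\ell^-=A^{2\ell}\setminus A^\ell .
\label{chain}
\end{equation}
Call a $2\ell$-cube {\it active} if it meets $D_\ell^+\cup D_\ell^-$.
Both $A$ and $A^c$ then fill at least $1/16$ of it. Join each of its
cells in $A$ to each of its cells in $A^c$ by changing the three
coordinates in turn. A bond is used by at most $(2\ell)^4$ of these
paths, so the cube contains at least $\ell^2/64$ bonds of $\partial A$.
The number $\nu_\ell$ of active cubes thus obeys
$\E\nu_\ell\le64\cS/\ell^2$. The set $D=D_\ell^\pm$ consists of
$\#D\le8\nu_\ell$ cubes of side $\ell$.

\medskip
{\it (b) Entropy of the increments.} We claim that
\begin{equation}
H(D_\ell^\pm)\le C\ell^{-2}\ln(2\ell)\,\cS .
\label{HD}
\end{equation}
Put $t=14\ln(2\ell)$. By Eq.~(\ref{gibbs}), a random subset $D$ of $M$
given cubes has entropy at most $t\,\E\#D+Me^{-t}$. If $\ell^4>R$, this
proves the claim, because $M\le N$ and $e^{-t}\le\ell^{-2}R^{-3}$.

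If $\ell^4\le R$, let $\cT$ be the set of $2\ell^2$-cubes that contain an
end of a bond of $\partial A$. A contour $\Gamma$ contributes a connected
set of at least $R/(2\ell^2)\ge\sqrt R/2$ cubes, where touching cubes
count as neighbors. It contributes at most $C|\Gamma|/\ell^2$ cubes, as
one sees by cutting a walk around a spanning tree of $\Gamma$ into pieces
of length $\ell^2$. The counting used for $H(A)$ gives
$H(\cT)\le C\E|\cT|+Ne^{-\sqrt R}\le C\cS/\ell^2$. Every active cube lies
in a cube of $\cT$. Given $\cT$, there are thus only $8\ell^3|\cT|$
candidates for the cubes of $D$, and
$H(D|\cT)\le t\,\E\#D+\E|\cT|$. Adding the two entropies proves
Eq.~(\ref{HD}).

\medskip
{\it (c) Local approximations of the field.} Let $\lambda$ be the power
of two with $(n\ell)^{1/8}\le\lambda<2(n\ell)^{1/8}$. Divide the torus
into dyadic {\it boxes} of side $r=\min(\lambda\ell,L)$. Let $\cE'$ be
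the set of bonds joining different boxes and $\cW$ the set of their ends.
Both are empty if $r=L$. Define
\[
g_j^-=\Delta_j(\cW\cup\{j':j'<j\}),\qquad
g_j^+=\begin{cases}
\Delta_j(\{j'<j:\ j'\hbox{ inside the same box as }j\}),& j\notin\cE',\\
\iota_j,& j\in\cE',
\end{cases}
\]
and $h^\pm=u-g^\mp$. These fields have three properties.

First, by Lemma~\ref{predict}, $h(D)-h^+(D)$ and $h^-(D)-h(D)$ are tame
for every fixed $D\subset\Lambda$. In particular
$\E h_x^-\le\E h_x\le\E h_x^+$ for every cell.

Second, telescoping gives $g^+(\Lambda)=u(\Lambda)+\iota(\cE')$ and
$g^-(\Lambda)=u(\Lambda)-u(\cW)$. The nonnegative numbers
$\zeta_x=\E h_x^+-\E h_x^-$ therefore satisfy
$\zeta(\Lambda)\le CnN/(\lambda\ell)$.

Third, let $Q$ be an $\ell$-cube in a box $B$. Its bonds form one
interval of the order and its cells another. Hence $g^\pm(Q)$ is a sum of
two differences $F(J)-F(J')$, plus possibly some $\iota_e$. The partition
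functions involved factorize over the boxes, and the factors from other
boxes cancel. So $h^\pm(Q)$ depends only on the disorder of the at most
$Cnr^3$ particles of $B$, with sensitivities at most $C$. If a fixed $D$
has $k_B\le\lambda^3$ cubes in box $B$, the squared sensitivities of
$h^\pm(D)$ sum to at most
\[
Cnr^3\sum_Bk_B^2\le v\,\#D,\qquad v=Cn\ell^3\lambda^6 .
\]
By Lemma~\ref{conc}, $\pm\tilde h^\pm(D)/\sqrt v-\#D$ is tame.

\medskip
{\it (d) Summation.} For either sign and every $D$,
\[
\pm\tilde h(D)\le\pm\big[h(D)-h^\pm(D)\big]\pm\tilde h^\pm(D)+\zeta(D).
\]
Take $D=D^\pm_\ell$. By Lemma~\ref{select}, the first two terms have
total mean at most $(1+\sqrt v)H(D)+\sqrt v\,\E\#D$. By translation
invariance, each $2\ell$-cube is active with the same probability
$8\ell^3\E\nu_\ell/N$. Hence
$\E\zeta(D)\le8\ell^3\E\nu_\ell\,\zeta(\Lambda)/N\le Cn\cS/\lambda$.
Using Eq.~(\ref{HD}),
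\[
\pm\E\tilde h(D^\pm_\ell)
\le C\Big[\frac{\sqrt n\,\lambda^3}{\sqrt\ell}\ln(2\ell)
+\frac n\lambda\Big]\cS
\le Cn^{7/8}\ell^{-1/8}\ln(2\ell)\,\cS .
\]
The sum over dyadic $\ell$ in Eq.~(\ref{chain}) converges. This is the
step that requires $d>2$. \epf

\subsection{Absence of intermediate overlaps}

A contour $\Gamma$ of diameter less than $L/4$ lifts to a closed surface
in $\mathbb R^3$. It is the boundary of a set of cells
${\rm int}\,\Gamma$ contained in its bounding box. Counting cells along
the lines parallel to one axis gives
$|{\rm int}\,\Gamma|\le|\Gamma|\,{\rm diam}\,\Gamma$.

For $R\le L/4$, let $\Omega_R$ be the symmetric difference of $\Omega$
and the interiors of all its contours of diameter less than $R$. The
contours of $\Omega_R$ are the remaining ones. A cell adjacent to a
remaining contour $\Gamma'$ is not in the interior of any removed contour
$\Gamma$. Otherwise $\Gamma'$, which is connected and disjoint from
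$\Gamma$, would lie inside $\Gamma$ and have diameter less than $R$.
Consequently every $\delta$ with $\Omega_R=A$ contributes to $Z_A$.

For later use we allow the spins in a further set of cells $\cV$ to be
frozen. This set is independent of the disorder, has a
translation-invariant law, and may be empty.

\begin{lemma}\label{main}
Let $w=\E[\ln Z-F(\cE\cup\cV)]$. In the system with $\cV$ frozen, for
$1\le R\le L/4$,
\[
\E|\partial\Omega_R|\le Cw/n+C\eps NR^{-3}.
\]
\end{lemma}

\pf Given the disorder and $\cV$, the event $\Omega_R=A$ has probability
at most $Z_Ae^{-F(\cE\cup\cV)}$. Taking logarithms and averaging gives
$\E\ln(Z_{\Omega_R}/Z)\ge-w-H(\Omega_R)$. Lemmas~\ref{select} and
\ref{peierls} then yield
\[
C^{-1}n\,\E|\partial\Omega_R|\le w+5H(\Omega_R)+\E h(\Omega_R).
\]
The law of $\Omega_R$ is translation invariant. By Lemma~\ref{field}, the
right side is at most $w+C\eps n(\E|\partial\Omega_R|+NR^{-3})$. For
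large $n$ the term in $\E|\partial\Omega_R|$ is absorbed on the left.
\epf

Now take $\cV=\emptyset$, so that $w=0$. If $\Omega_{L/4}$ has no
contour, it is $\emptyset$ or $\Lambda$, and it differs from $\Omega$
only in the interiors of the removed contours. Grouping these by their
diameter, in dyadic ranges $[R,2R)$, we find
\begin{equation}
\E\min(\rho,1-\rho)\le\E|\partial\Omega_{L/4}|
+\frac1N\sum_{R<L/4}2R\,\E|\partial\Omega_R|\le C\eps .
\label{rhogap}
\end{equation}
Together with Lemma~\ref{crude}, this proves Eq.~(\ref{gap}).

\section{Thermodynamic limit}
\label{sec:limit}

We first work in the general setting of Theorem~4, in any dimension. Let
$X_k$ be the state of particle $k$, $\Pi$ the pinned set, and $B$ the set
of particles in a cube of side $\ell$. For $k\in B$, let $q^0_{k,B}$ be
the overlap of $k$ in the conditional law given the other pinned
particles of $B$. Let $q^1_{k,B}$ be its overlap when $X_{B^c}$ is given
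as well. Both are nondecreasing polynomials in $c$. As $B$ increases to
$\mathbb Z^d$, the first increases to a limit $q^0_k$, which is the
infinite-volume overlap, and the second decreases to a limit $q^1_k$.

For fixed $\Pi$ define
\[
\gamma_{k,B}(\Pi)=H(X_k|X_{\Pi\cap B\setminus k})
-H(X_k|X_{\Pi\cap B\setminus k},X_{B^c}).
\]
As $B$ increases, this decreases to a translation-covariant limit
$\gamma_k(\Pi)\ge0$. The difference $q^1_{k,B}-q^0_{k,B}$ is a mean
square distance between the two conditional laws, so Pinsker's inequality
gives
\begin{equation}
0\le q^1_{k,B}-q^0_{k,B}\le2\,\E\gamma_{k,B}.
\label{pinsker}
\end{equation}
This holds both for the overlap of Theorem~4 and for the spin overlap,
which is a mean squared magnetization. Let $I_B(c)$ be the mutual
information of $X_B$ and $X_{B^c}$ given the pinned particles of $B$. As
in Eq.~(\ref{deriv}), $-dI_B/dc=\sum_{k\in B}\E\gamma_{k,B}$. Hence
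\begin{equation}
\int_0^1dc\sum_{k\in B}\E\gamma_{k,B}\le I_B(0)\le C_0\,\ell^{d-1},
\label{area}
\end{equation}
where the last bound is the entropy of a boundary layer that makes $X_B$
and $X_{B^c}$ independent. In model (\ref{ham}) the spins of such a layer
suffice, so $C_0=Cn$.

Call $c$ {\it regular} if $q^0_k=q^1_k$ for all $k$. Dividing
Eq.~(\ref{area}) by $\ell^d$ shows that almost every $c$ is regular. This
use of the entropy derivative is due to El Alaoui and
Montanari~\cite{am}; see also Ref.~\cite{acgp}. Since $q^0_k$ and $q^1_k$
are monotone, at most countably many $c$ are not regular.

\medskip
\noindent{\it Proof of Theorem 1.} In model (\ref{ham}) all spins are
equivalent, and we drop the index of $q^0_k$. For $L\ge\ell+3$, the
quantities $q^0_{k,B}$ and $q^1_{k,B}$ do not depend on $L$, and they
enclose $\langle q\rangle$. Thus $\langle q\rangle\to q^0$ at every
regular $c$.

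Let $m^0_k$ and $m^1_k$ be the two conditional means of $s_k$ for a cube
$B$ centered on $k$. For unpinned spins $k,j$ with well separated cubes,
the Markov property gives $\E(s_ks_j|Y)=\E(m_k^1m_j^1|Y)$. This differs
from $m^0_km^0_j$ by at most $2(q^1_{k,B}-q^0_{k,B})^{1/2}$ in mean
absolute value. The variables $m^0_k$, $m^0_j$ and the two pin indicators
are independent. We square, sum over $k$ and $j$, and let $L\to\infty$
and then $\ell\to\infty$. At regular $c$ this gives
$\langle q^2\rangle\to(q^0)^2$, so $P(q)$ converges to a delta peak at
$q^0$.

Equation~(\ref{gap}), taken along powers of two, now shows that
$\min(q^0,1-q^0)\le C\eps$ at every regular $c\in[c_1,c_2]$. Define
$c_K=\sup\{c:q^0(c)<1/2\}$. Lemma~\ref{crude} gives
$|c_K-c_*|\le C/\sqrt n$. Regular values are dense and $\langle q\rangle$
is monotone, so the two bounds of the theorem hold for every $c\neq c_K$.
\epf

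By Lemma~\ref{crude} it also follows that, for fixed $c$ and large $L$,
\begin{equation}
1-\E\rho\le C\eps\quad(c<c_K),\qquad\E\rho\le C\eps\quad(c>c_K).
\label{phases}
\end{equation}

\section{Finite size effects}

\noindent{\it Proof of Theorem 2.} Let $\hat q\in\{0,1\}$ be the value
closest to $q$. By Eq.~(\ref{gap}), $\E|q-\hat q|\le C\eps$. If
$\langle q\rangle=1/2$, each value of $\hat q$ therefore has probability
at least $1/2-C\eps$, and Markov's inequality gives the weights of the
peaks. The bound on $\chi$ follows from $\E|q-1/2|\ge1/2-C\eps$.

Let $c$ and $c'=c+\Delta c$ be the concentrations at which
$\langle q\rangle=1/4$ and $3/4$. They lie in $[c_1,c_2]$ by
Lemma~\ref{crude}, and tend to $c_K$ by Theorem~1. For the lower bound in
Eq.~(\ref{width}) we argue as in Ref.~\cite{ccfs}. The quantity
$\langle q\rangle$ is the mean of a function $f(\Pi)\in[0,1]$, so its
derivative is ${\rm Cov}(f,|\Pi|)/[c(1-c)]\le C\sqrt{nN}$.

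For the upper bound, go from $c$ to $c'$ by pinning each free particle
with probability $\Delta c/(1-c)$. Let $V$ list the values of the newly
pinned spins and the signs of the newly pinned linkers. Conditionally on
all pin positions and masks,
\[
M\equiv\ln Z(c)-\ln Z(c')
=\ln\frac{{\rm Prob}(V|\sigma)}{{\rm Prob}(V|Y)} .
\]
Equation~(\ref{deriv}) gives $\E M\ge\frac14nN\Delta c\ln2$, and
Lemma~\ref{conc} gives ${\rm Var}\,M\le CnN$. Sample $\sigma'$ at
concentration $c$, independently of the new pins, and let $G$ be the
event $\rho\le1/2$. By Eq.~(\ref{rhogap}) and Lemma~\ref{crude},
${\rm Prob}(G)\ge1/5$ and $\E[\rho1_G]\le C\eps$. The Cauchy-Schwarz
inequality yields
\[
\E[M1_G]\ge nN\Delta c/30-C\sqrt{nN}.
\]
Now predict $V$ from $\sigma'$ by a product law $\hat p$. Under $\hat p$,
each spin agrees with $\sigma'$ with probability $1-\eps$, and each sign
has its Boltzmann law given $\sigma'$. Set
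$M'=\ln[{\rm Prob}(V|\sigma)/\hat p(V)]$. Since $V$ and $\sigma'$ are
independent given $Y$, the difference $M-M'$ is tame, and so
$\E[(M-M')1_G]\le1$.

A new spin contributes at most $2\eps$ to $M'$ outside $\Omega$, and at
most $\ln(1/\eps)$ inside. A new linker contributes at most $2\beta$, and
nothing unless its bond touches $\Omega$. Hence
\[
\E[M1_G]\le1+C\eps\ln(1/\eps)\,nN\Delta c .
\]
For large $n$ the two bounds imply $nN\Delta c\le C\sqrt{nN}$. \epf

\section{Configurational entropy and point-to-set length}

\noindent{\it Proof of Theorem 3.} Let $Z^*$ be the part of $Z$ with
$\rho\le\sqrt\eps$, so that $nN\Sigma=\E\ln(Z/Z^*)$. We prove the four
bounds in turn.

\medskip
{\it Upper bound on $\Sigma$.} At $c'>c_K$, Eq.~(\ref{phases}) gives
$\E[Z^*/Z]\ge1-C\sqrt\eps$. Thus $\ln(Z/Z^*)\le\ln2$ with probability at
least $1/2$. Changing the disorder of one particle changes $\ln Z$ and
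$\ln Z^*$ by at most $Cn$. For a spin this is because setting $\delta_k$
to zero does not increase $\rho$ and changes a weight by a factor at most
$e^{Cn}$. So ${\rm Var}\ln(Z/Z^*)\le Cn^3N$, and $\Sigma(c')\to0$.

Next, $\E\ln Z^*$ is nonincreasing in $c$. Indeed, pinning a spin removes
terms, while pinning a linker multiplies each term by a factor of mean
one, so that Jensen's inequality applies. With Eq.~(\ref{deriv}) we get
$\Sigma(c)\le\Sigma(c')+C(c'-c)$ for $c\le c_K$. Let $L\to\infty$ and
then $c'\downarrow c_K$.

\medskip
{\it Lower bound on $\Sigma$.} Let $c<c'<c_K$. Raise the pinning
probability of the linkers alone to $c'$, and call the new partition
function $Z'$. When all particles are pinned with probability $c'$,
averaging over $a_i$ and using Eq.~(\ref{phases}) gives
\[
\E\big[\E(b_i|a_i,Y^i)^2\big]
=\tanh^2\!\beta\ {\rm Prob}(\delta_e=0\,|\,i\hbox{ unpinned})\le C\eps .
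\]
Each linker term of Eq.~(\ref{deriv}) is then at least $\kappa-C\eps$,
and this remains true with fewer pins. Hence
$\E\ln(Z/Z')\ge3\alpha nN(c'-c)(\kappa-C\eps)$.

Now restrict $Z'$ to $\rho\le\sqrt\eps$. At most $6\sqrt\eps N$ bonds
touch $\Omega$, and each new linker on them multiplies the weight by at
least $e^{-2\beta}$. Jensen's inequality gives
$\E\ln(Z'/Z^*)\ge-C\sqrt\eps\,nN(c'-c)$. Adding the two estimates, we
find $\Sigma(c)\ge(c'-c)/C$ for large $L$. Let $c'\uparrow c_K$.

\medskip
{\it Upper bound on $q_{\rm cav}$.} The cavity overlap is the average of
$q^1_{k,B}$ over the spins of $B$, and it is nondecreasing in $c$. Below
$c_K$ we have $q^0_{k,B}\le q^0\le C\eps$. Integrating
Eq.~(\ref{pinsker}) from $c$ to $c_K$ and using Eq.~(\ref{area}) gives
$(c_K-c)[q_{\rm cav}(\ell)-C\eps]\le C/\ell$.

\medskip
{\it Lower bound on $q_{\rm cav}$.} Let $c\le c_K<c'$ and let $L$ be a
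large power of two. Place $\lfloor L/(\ell+1)\rfloor^3$ cubic cavities of
side $\ell$ in the torus, separated by at least one layer of cells, and
translate them uniformly at random. Let $\cV$ be their complement. For
large $L$, $|\cV|\le4N/\ell$ and the cavities fill at least $1/9$ of the
torus.

The quantity $w$ of Lemma~\ref{main} is the entropy of the spins in $\cV$
given $Y$. At $c'$ we have
$H(\sigma_x|Y)\le H(\delta_x)\le(1+n\E\rho)\ln2\le C\eps n$, so
$w(c')\le C\eps nN/\ell$. The conditional entropy $\E F(\cE\cup\cV)$ is
nonincreasing in $c$, so Eq.~(\ref{deriv}) gives
$w(c)\le w(c')+CnN(c'-c)$.

With $\cV$ frozen, each contour and its interior lie in a single cavity.
All diameters are thus at most $\ell$, and $\Omega$ is contained in the
union of the interiors. Summing Lemma~\ref{main} over dyadic $R$,
\[
\E|\Omega|\le\sum_{R\le\ell}2R\,\E|\partial\Omega_R|
\le CN\big[\ell(c'-c)+\eps\big].
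\]
The average overlap in the cavities is therefore at least
$1-C[\ell(c'-c)+\eps]$. Freezing the outside linkers as well can only
increase it. Letting $c'\downarrow c_K$ completes the proof. \epf

\section{Low dimensions and high temperatures}

\noindent{\it Proof of Theorem 4.} We use the notation of
Sec.~\ref{sec:limit}, and constants may now depend on the model and on
$c$. Suppose that at some $c\in(0,1)$ the sum of $\E\gamma_k$ over the
particles of one cell equals $2\eta>0$. The event
\[
G_B=\Big\{\sum_{k\in B}\gamma_{k,B}(\Pi)<\eta\,\ell^d\Big\}
\]
depends only on $\Pi\cap B$. Since $\gamma_{k,B}\ge\gamma_k$, the ergodic
theorem for the independent pin indicators shows that its probability at
$c$ tends to zero as $\ell\to\infty$.

Fix $K>0$ and let $c\le c'\le c+K/\ell$. The density of the law of
$\Pi\cap B$ at $c'$, relative to its law at $c$, has second moment
\[
\Big[1+\frac{(c'-c)^2}{c(1-c)}\Big]^{|B|}\le\exp(CK^2\ell^{d-2}),
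\]
which is bounded for $d\le2$. By the Cauchy-Schwarz inequality, the
probability of $G_B$ tends to zero uniformly in these $c'$. The left side
of Eq.~(\ref{area}) is then at least $[1-o(1)]K\eta\,\ell^{d-1}$. This is
a contradiction for $K>C_0/\eta$.

Every $c\in(0,1)$ is therefore regular, which is the first claim. The
common value $q^0_k=q^1_k$ is both a supremum and an infimum of
polynomials in $c$, so it is continuous. \epf

The last step also applies to model (\ref{ham}) in $d=3$ when $T$ exceeds
a large multiple of $\alpha n$. Bond energies are bounded by $\alpha n$,
so the cell variables then satisfy Dobrushin's uniqueness condition
uniformly in the pinning~\cite{georgii}. The influence of a distant
boundary vanishes, every $c$ is regular, and the overlap has no jump.

\begin{thebibliography}{99}

\bibitem{rmp} L. Berthier and G. Biroli, Rev. Mod. Phys. {\bf 83}, 587
(2011).

\bibitem{kauzmann} W. Kauzmann, Chem. Rev. {\bf 43}, 219 (1948).

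\bibitem{ktw} T. R. Kirkpatrick, D. Thirumalai, and P. G. Wolynes, Phys.
Rev. A {\bf 40}, 1045 (1989).

\bibitem{fragility} C. Cammarota, G. Biroli, M. Tarzia, and G. Tarjus,
arXiv:1210.2941.

\bibitem{review} C. Cammarota, M. Ozawa, and G. Tarjus, {\it The Kauzmann
transition to an ideal glass phase}, arXiv:2209.11049.

\bibitem{cb} C. Cammarota and G. Biroli, Proc. Natl. Acad. Sci. USA
{\bf 109}, 8850 (2012); J. Chem. Phys. {\bf 138}, 12A547 (2013).

\bibitem{kb} W. Kob and L. Berthier, {\it Probing a liquid to glass
transition in equilibrium}, arXiv:1301.1795.

\bibitem{ozawa} M. Ozawa, W. Kob, A. Ikeda, and K. Miyazaki, Proc. Natl.
Acad. Sci. USA {\bf 112}, 6914 (2015).

\bibitem{ckd} S. Chakrabarty, S. Karmakar, and C. Dasgupta,
arXiv:1509.03433.

\bibitem{jg} R. L. Jack and J. P. Garrahan, Phys. Rev. Lett. {\bf 116},
055702 (2016).

\bibitem{gbt} B. Guiselin, L. Berthier, and G. Tarjus, Phys. Rev. E
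{\bf 102}, 042129 (2020).

\bibitem{fpr} S. Franz, G. Parisi, and F. Ricci-Tersenghi,
arXiv:0711.4780.

\bibitem{ms} A. Montanari and A. Sinton, arXiv:0705.0054.

\bibitem{im} Y. Imry and S.-K. Ma, Phys. Rev. Lett. {\bf 35}, 1399
(1975).

\bibitem{bk} J. Bricmont and A. Kupiainen, Commun. Math. Phys. {\bf 116},
539 (1988).

\bibitem{dz} J. Ding and Z. Zhuang, Commun. Pure Appl. Math. {\bf 77}, 37
(2024).

\bibitem{chen} Y. Chen, J. Zhou, R. Liu, and H.-J. Zhou,
arXiv:2507.11445.

\bibitem{skb} P. Scheidler, W. Kob, and K. Binder, J. Phys. Chem. B
{\bf 108}, 6673 (2004); V. Krakoviack, Phys. Rev. E {\bf 82}, 061501
(2010).

\bibitem{fp} S. Franz and G. Parisi, Phys. Rev. Lett. {\bf 79}, 2486
(1997); L. Berthier and D. Coslovich, Proc. Natl. Acad. Sci. USA
{\bf 111}, 11668 (2014).

\bibitem{bb} J.-P. Bouchaud and G. Biroli, J. Chem. Phys. {\bf 121}, 7347
(2004).

\bibitem{aw} M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130}, 489
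(1990).

\bibitem{ct} T. M. Cover and J. A. Thomas, {\it Elements of Information
Theory}, 2nd ed. (Wiley, Hoboken, 2006).

\bibitem{ffs} D. S. Fisher, J. Fr\"ohlich, and T. Spencer, J. Stat. Phys.
{\bf 34}, 863 (1984).

\bibitem{am} A. El Alaoui and A. Montanari, arXiv:1904.03313.

\bibitem{acgp} E. Abbe, E. Cornacchia, Y. Gu, and Y. Polyanskiy,
arXiv:2101.12601, Appendix G.

\bibitem{ccfs} J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer,
Phys. Rev. Lett. {\bf 57}, 2999 (1986).

\bibitem{georgii} H.-O. Georgii, {\it Gibbs Measures and Phase
Transitions} (de Gruyter, Berlin, 1988), Chap.~8.

\end{thebibliography}

\end{document}
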